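\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\square$\bigskip}
\newcommand{\case}[1]{\medskip\noindent{\bf\large Case #1}:}
\newcommand{\casedone}{\hfill$\triangle$\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of an inequality for electric resistances on distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen, Markowsky and Park proved that the Biggs potentials of a distance-regular graph of valency at least $3$ satisfy $\phi_2+\dots+\phi_{D-1}\le\phi_1$, with equality only for the dodecahedron. We give a short proof, including the case of equality, by working with the differences $b_i-c_i$ of the intersection numbers in place of their ratios.
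\end{abstract}

\section{Introduction}

Biggs \cite{biggs} showed that the electric resistance $d_j$ between two vertices at distance $j$ in a distance-regular graph is proportional to $\phi_0+\dots+\phi_{j-1}$, where the potentials $\phi_i$ are determined by the intersection array. His conjecture that $d_j\le(1+\frac{94}{101})d_1$ whenever the valency exceeds $2$ was confirmed in \cite{mk}. Koolen, Markowsky and Park then obtained the following result \cite[Theorem 4]{kmp}.

\begin{theorem}\label{main}
Let $G$ be a distance-regular graph of valency $k\ge3$ and diameter $D\ge2$. Then
\[
\phi_2+\dots+\phi_{D-1}\le\phi_1,
\]
and the two sides are equal if and only if $G$ is the dodecahedron.
\end{theorem}

As a consequence, the resistances are all nearly equal when $k$ is large \cite[Theorem 2]{kmp}.

\begin{corollary}\label{cor}
If $k\ge3$ and $D\ge3$, then $d_D<(1+\frac6k)d_1$.
\end{corollary}

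The proof of Theorem \ref{main} in \cite{kmp} has twelve cases, several of them subdivided. It draws on the classifications for valencies $3$ and $4$ (the latter a computer search), the diameter bounds of \cite{bhk}, classification results for Terwilliger graphs, nonexistence theorems for graphs with $c_4=1$, and tables of feasible parameters. Koolen and Markowsky \cite{km} later shortened the proof of Biggs' conjecture, but we know of no other proof of Theorem \ref{main}.

The proof given here has two ingredients. The first is a telescoping sum, which replaces the geometric series of \cite{kmp} and expresses the problem through the differences $b_i-c_i$. The second is Lemma \ref{gap}: if $c_3>1$, then over two steps $b_i-c_i$ either stays constant or falls by at least $2c_2$. Beyond the basic properties of intersection numbers we quote three results from the book \cite{bcn}. One of these is the list of cubic distance-regular graphs, which enters only in the last step. For $k\ge4$ no classification is used.

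Sections \ref{drg} and \ref{res} recall the background on graphs and on resistance. Section \ref{diff} contains the combinatorial lemmas, Section \ref{proof} proves the theorem, and Section \ref{conc} comments on the role of the cubic graphs.

\section{Distance-regular graphs}\label{drg}

Let $G$ be a finite connected simple graph with path distance $d$ and diameter $D$, and let $K_i(x)=\{y:d(x,y)=i\}$. The graph is {\em distance-regular} if, for $y\in K_i(x)$, the numbers $c_i,a_i,b_i$ of neighbors of $y$ in $K_{i-1}(x),K_i(x),K_{i+1}(x)$ depend on $i$ alone. Its valency is then $k=b_0=a_i+b_i+c_i$, and $c_0=b_D=0$. Throughout, $G$ is distance-regular with $k\ge3$ and $D\ge2$. We use freely the following properties \cite[Proposition 4.1.6]{bcn}.

\begin{itemize}
\item[(i)] $b_0\ge b_1\ge\dots\ge b_{D-1}\ge1$;
\item[(ii)] $1=c_1\le c_2\le\dots\le c_D$;
\item[(iii)] $b_i\ge c_j$ whenever $i+j\le D$.
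\end{itemize}

\noindent The three quoted results are these.

\begin{itemize}
\item[(A)] \cite[Theorem 5.4.1]{bcn} If $D\ge4$ and $c_2>1$, then $c_3\ge\frac32c_2$. We need only $c_3>c_2$.
\item[(B)] (Terwilliger \cite{ter}; \cite[Theorem 5.2.1]{bcn}) If $G$ has an induced quadrangle, then $b_{i-1}-c_{i-1}\ge b_i-c_i+a_1+2$ for $1\le i\le D$. We need only that $b_i-c_i$ is strictly decreasing.
\item[(C)] (Biggs, Boshier and Shawe-Taylor \cite{bbs}; \cite[Theorem 7.5.1]{bcn}) There are thirteen distance-regular graphs with $k=3$. Those with $b_i=c_i$ for two consecutive values of $i$ are the dodecahedron and the Biggs--Smith graph. Their intersection arrays $(b_0,\dots,b_{D-1};c_1,\dots,c_D)$ are
\[
(3,2,1,1,1;1,1,1,2,3)\quad\mbox{and}\quad(3,2,2,2,1,1,1;1,1,1,1,1,1,3).
\]
\end{itemize}

\section{Electric resistance on distance-regular graphs}\label{res}

The {\em Biggs potentials} of $G$ are the numbers
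\[
\phi_i=k\Big(\frac1{c_{i+1}}+\frac{b_{i+1}}{c_{i+1}c_{i+2}}+\dots+\frac{b_{i+1}\cdots b_{D-1}}{c_{i+1}\cdots c_D}\Big)\qquad(0\le i<D),
\]
and we set $\phi_i=0$ for $i\ge D$. A termwise comparison, using (i) and (ii), shows that $\phi_0>\phi_1>\dots>\phi_D$. The definition also gives
\begin{equation}\label{rec}
c_i\phi_{i-1}=k+b_i\phi_i\qquad(1\le i\le D).
\end{equation}
If $G$ has $n$ vertices and every edge is a unit resistor, then by \cite{biggs}
\[
d_j=\frac{2(\phi_0+\dots+\phi_{j-1})}{nk}.
\]

Corollary \ref{cor} now follows from Theorem \ref{main} as in \cite{kmp}. The theorem and (\ref{rec}) give $d_D/d_1\le1+2\phi_1/\phi_0<1+2/b_1$. Take an induced path $xyz$. Of the $k-2$ other neighbors of $y$, exactly $b_1-1$ are not adjacent to $x$, exactly $b_1-1$ are not adjacent to $z$, and at most $c_2-1$ are adjacent to both. Since $c_2\le b_1$ when $D\ge3$, we get $k<3b_1$, as required.

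\section{Results on $b_i-c_i$}\label{diff}

Put
\[
\delta_i=\frac{b_i-c_i}{c_2},\qquad
\kappa_i=c_2(\delta_{i-1}-\delta_i)=(b_{i-1}-b_i)+(c_i-c_{i-1}).
\]
The sequence $\delta_i$ is nonincreasing, and $\kappa_i=0$ only if $b_{i-1}=b_i$ and $c_{i-1}=c_i$. By (iii),
\begin{equation}\label{sym}
\delta_i+\delta_j\ge0\qquad\mbox{if }i+j\le D.
\end{equation}

We use the standard partition of $G$ by the distances to the ends of an edge $uv$. Call $(d(x,u),d(x,v))$ the {\em type} of a vertex $x$, and let
\[
F(x)=d(x,v)-d(x,u)\in\{-1,0,1\}.
\]
For $1\le i\le D$ let $P_i$ and $M_i$ be the sets of vertices of type $(i-1,i)$ and $(i,i-1)$, so that $F=1$ on $P_i$ and $F=-1$ on $M_i$. For $i<D$, a step away from $v$ leads from $P_i$ to $P_{i+1}$, and a step towards $u$ leads from $P_{i+1}$ to $P_i$. The same holds for the $M_i$ with $u$ and $v$ exchanged. In particular these sets are nonempty. An edge can join $P_i$ to $M_j$ only if $i=j$.

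If $d(x,z)=i$, then $\sum_{w\sim x}(d(w,z)-i)=b_i-c_i$. Taking $z=u$ and $z=v$ and subtracting, we get
\begin{equation}\label{count}
\sum_{w\sim x}(1-F(w))=\kappa_i\quad(x\in P_i),\qquad
\sum_{w\sim y}(1+F(w))=\kappa_i\quad(y\in M_i).
\end{equation}
All terms are nonnegative, and a common neighbor of $x$ and $y$ contributes a total of $2$ to the two sums. Hence
\begin{equation}\label{two}
\kappa_i+\kappa_j\ge2c_2\qquad\mbox{if some $x\in P_i$ and $y\in M_j$ are at distance $2$.}
\end{equation}

Let $S_i$ be the set of vertices with $F\le0$ that have a neighbor in $P_i$. By (\ref{count}), $S_i$ is nonempty exactly when $\kappa_i>0$. The possible types of its vertices are
\begin{equation}\label{types}
(i,i-1),\qquad(i,i),\qquad(i-1,i-1).
\end{equation}
A vertex with $F=0$ has as many neighbors closer to $u$ as closer to $v$, and as many farther from $u$ as farther from $v$. It therefore has equally many neighbors in $P_i$ and in $M_i$. Thus
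\begin{equation}\label{near}
\mbox{every vertex of $S_i$ lies in $M_i$ or has a neighbor in $M_i$.}
\end{equation}

The first lemma is the key to the proof. It is in the spirit of (B), and of Koolen's result \cite{koolen} that $c_i>c_{i-1}$ implies $c_i\ge c_{i-2}+c_2$. Related estimates for the decrease of $b_i-c_i$ are used to bound the diameter in \cite[Section 4]{chen}. The step $c_3\ge2c_2$ below goes back to the proof of (A) in \cite{bcn}.

\begin{lemma}\label{gap}
Let $D\ge4$, $c_3>1$ and $1\le i<D$. If $\delta_{i-1}>\delta_{i+1}$, then $\delta_{i-1}\ge\delta_{i+1}+2$.
\end{lemma}

\pf We must show that $\kappa_p+\kappa_q\ge2c_2$, where $\{p,q\}=\{i,i+1\}$. An edge from $P_p$ to $M_p$, followed by a step into $M_q$, gives a pair at distance $2$ to which (\ref{two}) applies. So assume that no edge joins $P_i$ to $M_i$, or $P_{i+1}$ to $M_{i+1}$. Then by (\ref{near}), $\kappa_p>0$ implies $d(P_p,M_p)=2$, and so $\kappa_p\ge c_2$ by (\ref{two}). The same holds for $q$, and this leaves only the case $\kappa_p>0=\kappa_q$.

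In this case $G$ has no induced quadrangle, by (B). Also $d(P_p,M_q)$ is $2$ or $3$, so by (\ref{two}) we may assume that there are $x\in P_p$ and $y\in M_q$ with $d(x,y)=3$. The sets $X=K_1(x)\cap K_2(y)$ and $Y=K_1(y)\cap K_2(x)$ have size $c_3$, and the edges between them form a $c_2$-regular bipartite graph. Each such edge $x'y'$ satisfies
\[
(1-F(x'))+(1+F(y'))\ge1,
\]
since otherwise it would be one of the edges just excluded. Summing over these $c_2c_3$ edges and using (\ref{count}) gives $\kappa_p+\kappa_q\ge c_3$.

It remains to see that $c_3\ge2c_2$. If not, then any two vertices of $X$ have a common neighbor in $Y$, and so are adjacent because there is no induced quadrangle. Thus $X$ is a clique, and likewise $Y$. We have $c_3>c_2$, by hypothesis or by (A), so some $x_1,x_2\in X$ have different neighborhoods in $Y$. Choose $y_1\in Y$ adjacent to $x_1$ but not $x_2$, and $y_2\in Y$ adjacent to $x_2$ but not $x_1$. Then $x_1x_2y_2y_1$ is an induced quadrangle, a contradiction. \done

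The next lemma is Ivanov's bound (\cite{ivanov}; see \cite[Section 5.9]{bcn}). We include a proof because it is short in the present notation.

\begin{lemma}\label{ivanov}
If $2\le m\le D/2$ and $\delta_{m-1}>\delta_m$, then $\delta_m>\delta_{2m}$.
\end{lemma}

\pf Suppose that $\kappa_{m+1}=\dots=\kappa_{2m}=0$. Choose $y\in S_m$ whose type comes as early as possible in the list (\ref{types}), and choose $x\in P_{2m-1}$ with $d(x,y)\le m$. Let $w$ be $y$ or a neighbor of $y$, with $F(w)\le0$. A path from $x$ to $w$ can leave the set $\{F=1\}$ only from some $P_i$ with $i\le m$ or $i>2m$. Comparing distances to $v$, and using $d(w,v)\le m+1$, we see that its length is at least $m$, with equality only if $w\in S_m$. So $d(x,y)=m$, and $y$ has at most $b_m$ neighbors $w\notin S_m$ with $F(w)\le0$.

By the choice of $y$, all of its neighbors that are farther from $u$ are of this kind, and there are at least $b_m$ of them. But there is a further one. If $y$ has type $(m,m)$, take a neighbor in $M_m$, which exists by (\ref{near}). Otherwise take a neighbor in $K_{m-2}(v)$. This is a contradiction. \done

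\begin{lemma}\label{cubic}
If $c_2=1$, $b_2\le2$ and $\delta_m=\delta_{m+1}=0$ for some $m$ with $2\le m<D$, then $k=3$.
\end{lemma}

\pf Take $m$ minimal. We have $b_m=c_m=b_{m+1}=c_{m+1}\le2$. A triangle on an edge between $K_m(u)$ and $K_{m+1}(u)$ has its third vertex in one of these two sets, which forces $c_m=2$ and $a_m\ge1$. Hence $a_1=0$ if $c_m=1$ or $k\le4$.

Suppose that $m=2$. Then $G$ has no triangles, and $|P_3|\le|P_2|=k-1$ because $b_2=1$. As $\kappa_3=0$, the $a_2=k-2$ neighbors in $K_2(u)$ of any vertex of $P_3$ all lie in $P_3$. So $P_3$ is a clique of size $k-1$, and $k=3$.

Suppose that $m\ge3$. Then $b_{m-1}=2$ and $c_{m-1}=1$, so $\kappa_m=1$, while $\kappa_{m+1}=0$. By (\ref{count}), no edge joins $P_i$ to $M_i$ for $i=m,m+1$. The same holds for $i=m-1$, since the only neighbor closer to $v$ of a vertex of $P_{m-1}$ lies in $P_{m-2}$. By (\ref{near}) there is a path $xzy$ with $x\in P_m$, $F(z)=0$ and $y\in M_m$. By (\ref{count}), all other neighbors of $x$ have $F=1$ and all other neighbors of $y$ have $F=-1$. Hence every path of length at most $3$ from $x$ to $y$ passes through $z$. The $b_1$ neighbors of $y$ in $K_2(z)$ therefore lie in $K_3(x)$, and $b_1\le b_2=2$. Since $c_2=1$, they include the $a_1$ common neighbors of $y$ and any one of them, so $a_1<b_1$. Thus $k=1+a_1+b_1\le4$, whence $a_1=0$ and $k=3$. \done

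\section{Proof of Theorem \ref{main}}\label{proof}

Put $\psi_i=c_2\phi_i/k$. For $1\le i\le D$, equation (\ref{rec}) reads $c_i\psi_{i-1}=c_2+b_i\psi_i$, and this can be rearranged in two ways:
\begin{align}
1+\delta_i\psi_i&=\frac{c_i}{c_2}(\psi_{i-1}-\psi_i),\label{step}\\
1+\delta_i\psi_{i-1}&=\frac{b_i}{c_2}(\psi_{i-1}-\psi_i)\ge0.\label{tail}
\end{align}
Let $m\ge2$ be minimal with $\delta_m<1$; it exists because $\delta_D<0$. Put
\[
E=\psi_1-\sum_{i=2}^{m-1}\psi_i,\qquad T=\sum_{i\ge m}\psi_i.
\]
We must show that $E>T$, except that $E=T$ for the dodecahedron. The ideas of cutting the sum near the place where $c_i$ overtakes $b_i$, and of offsetting its last terms against the steps near that place, are taken from \cite[Lemma 5]{kmp}.

For $2\le s<m$, add the equations $c_i\psi_{i-1}=c_2+b_i\psi_i$ over $s\le i<m$. Since $b_i-c_{i+1}\ge c_2\delta_{m-1}$ for $i\le m-2$, we obtain
\begin{equation}\label{tele}
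\frac{c_s}{c_2}\psi_{s-1}\ge m-s+\delta_{m-1}\sum_{i=s}^{m-1}\psi_i+\frac{c_{m-1}}{c_2}\psi_{m-1}.
\end{equation}
If $m\ge3$, then $\delta_{m-1}\ge1$, and the choice $s=2$ gives
\begin{equation}\label{head}
E\ge m-2+U\psi_{m-1},\qquad\mbox{where }U=\frac{c_{m-1}}{c_2}+(m-2)(\delta_{m-1}-1).
\end{equation}
If $m=2$, then $E=\psi_1$. In either case $E\ge\psi_{m-1}>\psi_m$, which proves $E>T$ when $D\le m+1$. So assume that $D\ge m+2\ge4$. We call $G$ {\em flat} if $\delta_m=\delta_{m+1}\ge0$.

\case{1} $G$ is not flat and $D\le2m$.

\medskip
We first note that
\begin{equation}\label{pair}
\psi_{m-1}\ge\psi_m+\psi_{2m-1}.
\end{equation}
This is clear if $D<2m$. If $D=2m$, then $\delta_m\ge0$ by (\ref{sym}), and (\ref{step}) gives $\psi_{m-1}-\psi_m\ge c_2/c_m\ge c_2/c_D=\psi_{D-1}$.

For $m=2$, (\ref{pair}) says that $E\ge T$. Equality would require $b_2=c_2=c_3=c_4$. By (A) these numbers would all be $1$, and $G$ would be flat.

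For $m\ge3$ we have $\delta_{m-1}\ge\delta_{m+1}+2$. This is Lemma \ref{gap} if $c_2>1$; if $c_2=1$, the $\delta_i$ are integers and $\delta_{m+1}\le-1$. Now (\ref{head}), (\ref{tail}) and (\ref{pair}) give in turn
\[
E\ge\psi_{m-1}+(m-2)\big(1+(\delta_{m+1}+1)\psi_m\big)\ge\psi_{m-1}+(m-2)\psi_m>T.
\]
\casedone

\case{2} $G$ is not flat and $D>2m$.

\medskip
Put $\eps=\delta_m$ and $\gamma=c_m/c_2\ge1$. By (\ref{sym}), and since $G$ is not flat, $-\eps\le\delta_{m+1}<\eps$. So $0<\eps<1$, which forces $c_2>1$, and Lemma \ref{gap} gives $\delta_{m+2}\le\eps-2$. Then $D=2m+1$ by (\ref{sym}), and therefore
\[
T<\psi_m+m\psi_{m+1}.
\]
From (\ref{tail}), and then from (\ref{step}), we get
\begin{equation}\label{odd}
1\ge(2-\eps)\psi_{m+1},\qquad\gamma(\psi_{m-1}-\psi_m)=1+\eps\psi_m\ge2\psi_{m+1}.
\end{equation}
For $m=2$ the second inequality gives $E\ge\psi_2+2\psi_3>T$. For $m\ge3$ we have $U\ge b_{m-1}/c_2-1$. Hence $U\ge\delta_{m-1}\ge2-\eps$, by Lemma \ref{gap}, and also $U\ge b_m/c_2-1=\gamma+\eps-1\ge\eps\gamma$. With (\ref{odd}) this yields
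\[
U\psi_{m-1}\ge(2-\eps)\psi_m+2\eps\psi_{m+1}\ge\psi_m+(1+\eps)\psi_{m+1}.
\]
The first inequality of (\ref{odd}) also gives $m-2\ge(m-1-\eps)\psi_{m+1}$. Adding, we obtain $E\ge\psi_m+m\psi_{m+1}>T$ from (\ref{head}). \casedone

\case{3} $G$ is flat, and $c_3>1$ or $b_2\ge3$.

\medskip
Here $m\ge3$. Indeed, $m=2$ would give $c_2=c_3$, hence $c_3=1$ by (A), and then $b_2=1$. We show that
\begin{equation}\label{flat}
E\ge m-2+(m-1)\psi_{m-1}>T.
\end{equation}

If $c_3>1$, then $\delta_{m-1}\ge2$ by Lemma \ref{gap}, and the first inequality follows from (\ref{head}). Otherwise $c_2=c_3=1$ and $\psi_1\ge1+3\psi_2$. Put $\Sigma=\sum_{i=3}^{m-1}\psi_i$. Then $\psi_2\ge m-3+\Sigma+\psi_{m-1}$, trivially if $m=3$, and by (\ref{tele}) with $s=3$ if $m>3$. Hence
\[
E\ge1+2\psi_2-\Sigma\ge2m-5+\Sigma+2\psi_{m-1}\ge m-2+(m-1)\psi_{m-1}.
\]

For the second inequality, let $h\ge m+2$ be the first index with $\delta_h<\delta_m$. Then $\delta_h\le-1$, by integrality if $c_2=1$ and by Lemma \ref{gap} if $c_2>1$. Lemma \ref{ivanov} gives $h\le2m$, and (\ref{sym}) gives $D\le m+h-1\le3m-1$. With $\eta=c_2/c_m$, we have
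\begin{align*}
\psi_m+\dots+\psi_{2m-2}&\le(m-1)\psi_{m-1}-3\eta,\\
\psi_{2m-1}+\dots+\psi_{3m-4}&\le m-2,\\
\psi_{3m-3}+\psi_{3m-2}&<3\eta.
\end{align*}
The first line holds because (\ref{step}) and flatness give $\psi_m\le\psi_{m-1}-\eta$ and $\psi_{m+1}\le\psi_{m-1}-2\eta$. The second holds because $\psi_{h-1}\le1$ by (\ref{tail}). The third holds because $\psi_{3m-1}=0$, while for $i\ge h$ we have $\psi_{i-1}-\psi_i\le\eta$ by (\ref{step}), strictly so if $\psi_i>0$. The sum of the three lines completes the proof of (\ref{flat}). \casedone

\case{4} $G$ is flat, $c_3=1$ and $b_2\le2$.

\medskip
Now $c_2=1$, so $\delta_m=\delta_{m+1}=0$, and $k=3$ by Lemma \ref{cubic}. By (C) there are two graphs to consider. The Biggs--Smith graph has $(\phi_1,\dots,\phi_6)=(49,23,10,7,4,1)$, and the inequality is strict. The dodecahedron has $(\phi_1,\dots,\phi_4)=(8,5,2,1)$, and equality holds. \casedone

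This proves Theorem \ref{main}. \done

\section{Concluding remarks}\label{conc}

Case 4 requires some information about cubic graphs beyond that in Section \ref{diff}. For example, the array
\[
(3,2,2,1,1,1,1,1;1,1,1,1,1,2,2,3)
\]
is consistent with (i)--(iii) and with all three lemmas, yet it has $\phi_1=26$ and $\phi_2+\dots+\phi_7=31$. A direct treatment of the cubic graphs with $b_i=c_i=1$ for two consecutive values of $i$ would remove (C), and with it the only classification result in the proof.

\begin{thebibliography}{99}

\bibitem{bhk}
S. Bang, A. Hiraki, J. Koolen (2006) {\it Improving diameter bounds for distance-regular graphs}, European J. Combin. 27, p. 79--89.

\bibitem{biggs}
N. Biggs (1993) {\it Potential theory on distance-regular graphs}, Combin. Probab. Comput. 2, p. 243--255.

\bibitem{bbs}
N. Biggs, A. Boshier, J. Shawe-Taylor (1986) {\it Cubic distance-regular graphs}, J. London Math. Soc. (2) 33, p. 385--394.

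\bibitem{bcn}
A. Brouwer, A. Cohen, A. Neumaier (1989) {\it Distance-Regular Graphs}, Springer-Verlag.

\bibitem{chen}
K. Chen (2026) {\it Diameter bounds and finiteness of graphs from local intersection data}, arXiv:2610.36620.

\bibitem{ivanov}
A. A. Ivanov (1983) {\it Bounding the diameter of a distance-regular graph}, Soviet Math. Dokl. 28, p. 149--152.

\bibitem{koolen}
J. Koolen (1992) {\it On subgraphs in distance-regular graphs}, J. Algebraic Combin. 1, p. 353--362.

\bibitem{km}
J. Koolen, G. Markowsky (2013) {\it Simplified results on electric resistance on a distance-regular graph}, arXiv:1303.5147.

\bibitem{kmp}
J. Koolen, G. Markowsky, J. Park (2013) {\it On electric resistances for distance-regular graphs}, European J. Combin. 34, p. 770--786. Our references are to the preprint, arXiv:1103.2810.

\bibitem{mk}
G. Markowsky, J. Koolen (2010) {\it A conjecture of Biggs concerning the resistance of a distance-regular graph}, Electron. J. Combin. 17, R78.

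\bibitem{ter}
P. Terwilliger (1985) {\it Distance-regular graphs with girth 3 or 4: I}, J. Combin. Theory Ser. B 39, p. 265--281.

\end{thebibliography}
\end{document}
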